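\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\E{{\mathbb E}}
\def\pr{{\mathbb P}}
\def\HH{{\mathcal H}}
\def\var{{\rm Var\,}}
\def\tr{{\rm tr\,}}
\def\L{\Lambda}
\def\D{\Delta}
\def\f{\varphi}
\def\e{\varepsilon}
\def\s{\sigma}
\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\p{\partial}

\begin{document}
\title{A combinatorial invariance principle\\ of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hoeffding's combinatorial central limit theorem and its functional version are extended from linear statistics of a random permutation to statistics of any fixed degree. First, every such statistic, real or Hilbert space valued, is approximated in distribution by a canonical polynomial in independent normal random variables. The error is of the order of a Lindeberg ratio, which measures the effect of one random transposition; no other assumption is made. A functional limit theorem is then deduced, and a fourth moment theorem is proved for the symmetric group. The results are applied to degenerate matrix correlation statistics and to random Steiner systems.
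\end{abstract}

{\it Keywords:} combinatorial central limit theorem; invariance principle; Gaussian chaos; fourth moment theorem; Stein's method

\section{Introduction}
Let $\pi$ be a uniform random permutation of $[n]:=\{1,\dots,n\}$, and let $X=X(\pi)$ be its matrix, $X_{ij}:={\bf 1}\{\pi(i)=j\}$. A statistic $f(\pi)$ has \emph{degree at most $d$} if it is a polynomial of degree at most $d$ in the entries of $X$. Degree one gives the sums $\sum_i a(i,\pi(i))$ of Hoeffding (1951). These are asymptotically normal under a Lindeberg condition (Motoo 1957), with an error of the order of the Lyapounov ratio (Bolthausen 1984). Barbour and Janson (2009) proved the corresponding theorem for the process of partial sums.

Many statistics of interest have higher degree. Examples are the matrix correlations
$$
  \sum_{i\ne i'}a(i,i')\,b(\pi(i),\pi(i'))
$$
of Daniels (1944) and Mantel (1967), counts of patterns, and the area of a permutation tableau. Normal approximations in degree two were given by Barbour and Eagleson (1986), Zhao, Bai, Chao and Liang (1997) and Barbour and Chen (2005). The limit need not be normal, however, even if no single point of $\pi$ matters.

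For polynomials in \emph{independent} random variables there is a general theory. The invariance principle of Rotar' (1979) and of Mossel, O'Donnell and Oleszkiewicz (2010) allows the variables to be replaced by normal ones; see also Nourdin, Peccati and Reinert (2010). The theorem of de Jong (1990), made quantitative by D\"obler and Peccati (2017), decides normality from the fourth moment, and D\"obler, Kasprzak and Peccati (2022) gave a functional version. The invariance principle has been extended to random arrangements of a fixed number of colours (Filmus, Kindler, Mossel and Wimmer 2018; Filmus and Mossel 2019; Braverman, Khot, Lifshitz and Minzer 2021). For permutations there are the hypercontractive inequalities of Filmus, Kindler, Lifshitz and Minzer (2024), but we know of no invariance principle or fourth moment theorem. One obstacle is that a sample with replacement differs from any permutation in a positive proportion of its entries. Another is that small influences are not enough, as the number of fixed points shows.

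In this paper, we develop the theory for permutations. Each statistic $f$ of degree at most $d$ can be written as $P(X)$ for exactly one \emph{harmonic} polynomial $P$, obtained by a higher order version of Hoeffding's double centring. Let $G$ be an $n\times n$ matrix of independent ${\mathcal N}(0,1/n)$ variables, independent of $\pi$, and let $\tau$ be an independent uniform transposition. Define
\begin{equation}\label{Lambda}
  \L(f):=n\,\E\f\bigl(f(\pi\tau)-f(\pi)\bigr),\qquad \f(w):=|w|^3(1+|w|^2)^{-1/2}.
\end{equation}
Since $\f(w)$ is comparable to $\min(|w|^2,|w|^3)$, this is a Lindeberg ratio. Our main result, Theorem~\ref{Th1}, is that
\begin{equation}\label{main}
  |\E\psi(f(\pi))-\E\psi(P(G))|\ \le\ C\,\L(f)
\end{equation}
if $\var f=1$ and the second and third derivatives of $\psi$ are bounded by $1$. The constant depends only on $d$, even if $f$ takes values in a Hilbert space. For $d=1$, $P(G)$ is normal, $\L(f)\to0$ is Motoo's condition, and $\L(f)$ is at most a multiple of Bolthausen's ratio. Thus the order of the bound cannot in general be improved.

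Theorem~\ref{Th2} is a functional version, valid in every degree under the Lindeberg condition. Theorem~\ref{Th3} is the analogue of de Jong's theorem, with an error of the same form as for independent variables. In Section~\ref{appl}, we find the approximate law of a degenerate matrix correlation, and prove a central limit theorem for the total weight of the blocks of a random Steiner system. Limits of Poisson type, for which $\L(f)$ does not tend to zero, are not considered.

The proof of \eqref{main} combines Gaussian interpolation with conditioning by transpositions, as used by Bolthausen and by Barbour and Janson. An induction on the degree takes the place of hypercontractivity on the symmetric group. The use of harmonic polynomials follows the work on two colours cited above. The norms of derivatives in \eqref{Lstar} below are analogues of the generalized influences of Keevash, Lifshitz, Long and Minzer (2024).

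Throughout, $d$ is fixed and $n\ge n_0(d)$. The constants $C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $d$.

\section{Harmonic polynomials}
A \emph{cell} is a pair $e=(i,j)$, and a \emph{matching} is a set $M$ of cells lying in distinct rows and distinct columns. We write $z^M:=\prod_{e\in M}z_e$ and $\p_M:=\prod_{e\in M}\p/\p z_e$. Let $P(z)=\sum_Mp_Mz^M$, where the sum is over matchings with $|M|\le d$ and the coefficients lie in a real Hilbert space $\HH$. We call $P$ \emph{harmonic} if
\begin{equation}\label{harm}
  \sum_j\p_{(i,j)}P=0\quad\text{for each }i,\qquad \sum_i\p_{(i,j)}P=0\quad\text{for each }j.
\end{equation}
Put
$$
  \|P\|^2:=\E|P(G)|^2=\sum_Mn^{-|M|}|p_M|^2,\qquad \s^2(P):=\|P\|^2-|p_\emptyset|^2 .
$$
If $P$ is harmonic then so is $\p_MP$, both on the whole array and on the array left when the rows and columns of $M$ are deleted. Also
\begin{equation}\label{parseval}
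  \sum_{M\ne\emptyset}n^{-|M|}\|\p_MP\|^2\le 2^d\s^2(P).
\end{equation}

Let $V_k$ be the space of real functions on $k$-tuples of distinct elements of $[n]$. Let $U_k\subset V_k$ consist of those whose sum over any one coordinate vanishes. A \emph{kernel} of order $k$ is an $\HH$-valued function $a(x,y)$ of two such tuples, or equivalently of the $k$ cells $(x_r,y_r)$. It has $\ell^2$ norm $|a|$, and it defines the statistic $S_a(\pi):=\sum_xa(x,\pi(x))$. Homogeneous harmonic polynomials of degree $k$ correspond to the kernels that are symmetric in the cells and belong to $U_k\otimes U_k\otimes\HH$, and then $\|P\|^2=k!\,n^{-k}|a|^2$. We write $\Pi$ for the orthogonal projection onto these kernels. Finally, define
$$
  Lf(\pi):=\tfrac n2\,\E_\tau\{f(\pi\tau)-f(\pi)\}.
$$

\begin{lemma}\label{rep}
{\rm(a)} If $a$ has order $k$, then $S_a-S_{\Pi a}$ has degree less than $k$. It is zero if $a(x,\cdot)\in U_k\otimes\HH$ for all $x$.

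{\rm(b)} Each $f$ of degree at most $d$ equals $P(X)$ for exactly one harmonic $P$ of degree at most $d$. If $P_k$ is the homogeneous part of degree $k$, then the statistics $P_k(X)$ are orthogonal, and $\E|P_k(X)|^2=(1+O(n^{-1}))\|P_k\|^2$.

{\rm(c)} The statistics $P_k(X)$, said to be of\/ {\rm level} $k$, form a translation invariant space. On it, $L$ has at most $C$ distinct eigenvalues, each equal to $-k+O(n^{-1})$.
\end{lemma}

\begin{proof}
We may take $\HH=\mathbb R$. Symmetrizing $a$ does not change $S_a$. The orthogonal complement of $U_k$ is spanned by functions that do not depend on some coordinate. If $a$ does not depend on $y_r$, then $S_a$ has degree less than $k$. If $a$ does not depend on $x_r$, then the sum over $x_r$ in $S_a$ is a sum of $a$ over $y_r$. This lowers the degree, and gives zero if $a(x,\cdot)\in U_k$. This proves (a), and the existence in (b) follows by induction.

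For the rest, we use standard facts about the irreducible representations $S^\mu$ of the symmetric group (Diaconis 1988). By Pieri's rule, $V_k$ contains only $S^\mu$ with $\mu_1\ge n-k$. The part with $\mu_1=n-k$ is $\bigoplus_{\lambda\vdash k}S^{(n-k,\lambda)}\otimes S^\lambda$, where the second factor carries the permutations of the $k$ coordinates. This part is orthogonal to every copy of $V_{k-1}$, and so lies in $U_k$. It is all of $U_k$. Indeed, if $\mu_1>n-k$, then $S^\mu$ contains a non-zero vector fixed by the pointwise stabilizer of $k-1$ points, and by inclusion--exclusion such a vector in $V_k$ is a sum of functions of fewer than $k$ coordinates.

A symmetric kernel in $U_k\otimes U_k$ is thus an operator $\bigoplus_\lambda A_\lambda\otimes I$. Let $d_\lambda:=\dim S^\lambda$, and let $\varrho_\lambda$ be the representation $S^{(n-k,\lambda)}$. Then $S_a(\pi)=\sum_\lambda d_\lambda\tr(A_\lambda\varrho_\lambda(\pi))$. The Schur relations show that different levels are orthogonal, and that
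$$
  \E S_a^2=\sum_\lambda d_\lambda^2|A_\lambda|^2/\dim\varrho_\lambda,\qquad\text{while}\qquad |a|^2=\sum_\lambda d_\lambda|A_\lambda|^2.
$$
By the hook formula, $\dim\varrho_\lambda=d_\lambda\binom nk(1+O(n^{-1}))$, which gives (b). The normalized character of $\varrho_\lambda$ at a transposition is the sum of the contents of $(n-k,\lambda)$ divided by $\binom n2$. This is $1-2k/n+O(n^{-2})$, which gives (c).
\end{proof}

The next lemma is in the spirit of the Bernstein--Markov inequalities on the cube (Eskenazis and Ivanisvili 2020).

\begin{lemma}\label{BM}
There is a signed measure $\mu$ on the permutations, of total variation at most $C$, such that $Lf(\pi)=\int f(\pi\omega)\,\mu(d\omega)$ for all $f$ of degree at most $d$.
\end{lemma}

\begin{proof}
On these statistics, $e^L$ has at most $C$ distinct eigenvalues, all in $[e^{-d-1},1]$. Let $q$ be the polynomial interpolating the logarithm at them. By Newton's formula, its degree and coefficients are bounded, however close together the eigenvalues may be. Now $L=q(e^L)$, and each power of $e^L$ is an average of translations.
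\end{proof}

\section{The pre-limiting approximation}
For random elements of $\HH$, let $d_3(W,W')$ be the supremum of $|\E\psi(W)-\E\psi(W')|$ over all twice Fr\'echet differentiable $\psi\colon\HH\to\mathbb R$ such that $\|D^2\psi\|\le1$ and $D^2\psi$ is $1$-Lipschitz. We write $\var f:=\E|f-\E f|^2$. Besides the ratio \eqref{Lambda}, we use a version expressed in the coefficients of $P$,
\begin{equation}\label{Lstar}
  \L^*(P):=\sum_{M\ne\emptyset}n^{-|M|}\f(\|\p_MP\|),\qquad \e(P):=\L^*(P)+n^{-1/2}\s^2(P).
\end{equation}

\begin{theorem}\label{Th1}
Let $f$ be an $\HH$-valued statistic of degree at most $d$, with harmonic polynomial $P$. Then
$$
  d_3(f(\pi),P(G))\ \le\ C\e(P)\ \le\ C'\{\L(f)+n^{-1/2}\var f\}.
$$
If $\var f=1$, then $\e(P)\asymp\L^*(P)\asymp\L(f)$, so that \eqref{main} holds. If also $f$ is real, then
$$
  \sup_x\bigl|\pr[f(\pi)\le x]-\pr[P(G)\le x]\bigr|\ \le\ C\L(f)^{1/(3d+1)}.
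$$
\end{theorem}

We first record some properties of $\f$. We have $\f(w)=\chi(|w|^2)$, where $\chi$ is increasing and convex, with $\chi'(u)\asymp\min(1,\sqrt u)$. Hence $\f$ is convex, and $\f((\E|W|^2)^{1/2})\le\E\f(W)$. The Hessian $D^2\f$ is bounded and Lipschitz, and $D^2\f(w)\ge C^{-1}\min(1,|w|)I$. Moreover,
\begin{equation}\label{phi}
  \f(u+w)\le C\{\f(u)+\f(w)\},\qquad |u|\,|v|\min(1,|w|)\le C\{\f(u)+\f(v)+\f(w)\}.
\end{equation}

\begin{lemma}\label{interp}
If $P$ is harmonic, $\a=\cos\theta$ and $\b=\sin\theta$, where $0\le\theta\le\pi/2$, then $d_3(P(\a X+\b G),P(G))\le C\e(P)$.
\end{lemma}

\begin{proof}
Expanding $P(\a X+\b G)=\sum_M\b^{|M|}G^M\p_MP(\a X)$, and using Lemma~\ref{rep}(b) and \eqref{parseval}, we find for all $\a,\b\in[0,1]$ that
\begin{equation}\label{L2}
  \E P(\a X+\b G)=p_\emptyset,\qquad \E|P(\a X+\b G)|^2\le C\|P\|^2 .
\end{equation}
We argue by induction on $d$, the case $d=0$ being trivial. The moments of Gaussian polynomials of bounded degree are equivalent (Janson 1997, Chapter~5), so $\E\f(P(G))\le C\f(\|P\|)$. Take $\psi$ to be a multiple of $\f$, and rescale the argument of $P$ by $(\a^2+\b^2)^{1/2}$. The lemma in a given degree then implies that, for all $\a,\b\in[0,1]$,
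\begin{equation}\label{Ros}
  \E\f(P(\a X+\b G))\le C\{\f(\|P\|)+\L^*(P)+n^{-1/2}\|P\|^2\}.
\end{equation}
We may thus use \eqref{Ros} in degrees less than $d$.

Fix $\psi$. By \eqref{L2}, we may subtract a constant from $P$ and a linear function from $\psi$, and so assume that $p_\emptyset=0$ and $\|D\psi(w)\|\le|w|$. Write $\s:=\s(P)$, $\e:=\e(P)$, $Z:=\a X+\b G$ and $W:=P(Z)$.

Choose three distinct rows $\iota_1,\iota_2,\iota_3$ uniformly, independently of $(\pi,G)$. Call the nine cells $[ab]:=(\iota_a,\pi(\iota_b))$ \emph{local}. A \emph{rearrangement} $\pi'$ is obtained from $\pi$ by a fixed permutation of its values at these rows, and we then put $Z':=\a X(\pi')+\b G$. Note that $(\pi',\iota)$ has the same law as $(\pi,\iota)$. For two rearrangements and a matching $M$ of local cells, possibly empty, Taylor's formula gives
\begin{equation}\label{taylor}
  \p_MP(Z')-\p_MP(Z'')=\sum_{M'\supsetneq M}c_{M'}\,\p_{M'}P(Z''),\qquad |c_{M'}|\le1,
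\end{equation}
where the sum is over local matchings. We claim that, for any rearrangement and any local matching $M$ of size $r\ge1$,
\begin{equation}\label{local}
  \E|\p_MP(Z')|^2\le Cn^{-r}\s^2,\qquad \E\f(\p_MP(Z'))\le Cn^{-r}\e .
\end{equation}
Suppose first that $M$ consists of points of $\pi'$. Then $M$ is uniform on the matchings of size $r$, whose number is of order $n^{2r}$. Given $M$, the rest of $\pi'$ is a uniform permutation of the remaining array, on which $\p_MP$ is harmonic of degree less than $d$. Apply \eqref{L2} and \eqref{Ros} there, and average over $M$. This gives \eqref{local}, because of \eqref{parseval} and because $\sum_{|M|=r}n^{-r}\L^*(\p_MP)\le C\L^*(P)$. In general, $M$ consists of points of some other rearrangement $\pi''$, and \eqref{local} follows from \eqref{taylor} by downward induction on $r$.

We now differentiate. Gaussian integration by parts, with $\p_e\p_eP=0$, gives
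$$
  \frac d{d\theta}\E\psi(W)=-\b T+\a\b V,
$$
where, writing $g_{ab}:=\p_{[ab]}P(Z)$,
$$
  T:=n\,\E D\psi(W)[g_{11}],\qquad V:=\frac1n\sum_e\E D^2\psi(W)[\p_eP(Z),\p_eP(Z)].
$$
It is therefore enough to show that $T=\a V+O(\e)$.

Let $\pi'$ exchange the values at $\iota_1$ and $\iota_2$, and put
$$
  h:=\p_{[12]}\p_{[21]}P(Z),\qquad h_0:=\p_{[11]}\p_{[22]}P(Z).
$$
Then $\p_{[12]}P(Z')=g_{12}+\a h$, and $W':=P(Z')$ satisfies
\begin{equation}\label{swap}
  W'-W=\a(g_{12}+g_{21}-g_{11}-g_{22})+\a^2(h+h_0).
\end{equation}
The point of $\pi'$ in row $\iota_1$ is $[12]$, so $T=n\,\E D\psi(W')[g_{12}+\a h]$. Expand $D\psi(W')[g_{12}]$ to first order about $W$. The remainder is at most $2|g_{12}|\,|W'-W|\min(1,|W'-W|)$, which has mean $O(\e/n)$, by \eqref{phi} and \eqref{local}. The product of the norms of a first and a second local derivative has mean $O(n^{-3/2}\s^2)=O(\e/n)$. Hence
\begin{equation}\label{T}
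  T=n\,\E\bigl\{D\psi(W)[g_{12}+\a h]+\a D^2\psi(W)[g_{12}+g_{21}-g_{11}-g_{22},\,g_{12}]\bigr\}+O(\e).
\end{equation}

By \eqref{harm}, the average of $g_{12}$ over $\iota_2$ is $-g_{11}/(n-1)$, and its average over $\iota_1$ is $-g_{22}/(n-1)$. So the term $D\psi(W)[g_{12}]$ contributes $O(n^{-1/2}\s^2)$ to \eqref{T}, and the terms containing $g_{11}$ or $g_{22}$ contribute $O(n^{-1}\s^2)$. Given $\pi$, the cell $[12]$ is uniform on the cells that are not points of $\pi$. Thus the term with $g_{12}$ in both places contributes $\a V+O(n^{-1}\s^2)$.

There remain $D\psi(W)[h]$ and $D^2\psi(W)[g_{21},g_{12}]$. Let $\pi''$ exchange the values at $\iota_1$ and $\iota_3$, and put $W'':=P(Z'')$. On replacing $\pi$ by $\pi''$, the cell $[12]$ is unchanged and $[21]$ becomes $[23]$. Therefore
\begin{align*}
  \E D\psi(W)[h]&=\E D\psi(W'')[\p_{[12]}\p_{[23]}P(Z'')]\\
   &=\E D\psi(W)[\p_{[12]}\p_{[23]}P(Z)]+O(n^{-3/2}\s^2),\\
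  \E D^2\psi(W)[g_{21},g_{12}]&=\E D^2\psi(W'')[\p_{[23]}P(Z''),\p_{[12]}P(Z'')]\\
   &=\E D^2\psi(W)[g_{23},g_{12}]+O(\e/n).
\end{align*}
The errors are bounded by means of \eqref{taylor} and \eqref{local}. In the first case we also use $\|D\psi(W)\|\le|W|$, and in the second we use $\|D^2\psi(W'')-D^2\psi(W)\|\le\min(2,|W''-W|)$ and \eqref{phi}. Finally, by \eqref{harm}, averaging over $\iota_3$ turns $\p_{[23]}$ into $-(\p_{[21]}+\p_{[22]})/(n-2)$. Both of the final expectations are thus $O(n^{-2}\s^2)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{reverse}
If $f=P(X)$ with $P$ harmonic, then $\L^*(P)\le C\L(f)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{bregman}
  \L(f)\le C\,\E\f(f).
\end{equation}
The set of $t$ for which $|w+tu|<|u|/8$ has length at most $1/4$. The lower bound for $D^2\f$ therefore gives $\f(w+u)-\f(w)-D\f(w)[u]\ge C^{-1}\f(u)$. Take $w=f(\pi)$ and $w+u=f(\pi\tau)$, which have the same law. By \eqref{phi},
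$$
  \L(f)\le C\,\bigl|\E D\f(f)[Lf]\bigr|\le C\,\E\{\f(f)+\f(Lf)\}.
$$
Lemma~\ref{BM} and convexity give $\E\f(Lf)\le C\,\E\f(f)$, proving \eqref{bregman}.

Now let $A_r:=n^r\,\E\f(\p_MP(X))$, where $M$ is a uniform set of $r$ points of $\pi$. Lemma~\ref{rep}(b) and Jensen's inequality, applied conditionally on $M$, show that $\L^*(P)\le C\sum_{r\ge1}A_r$. We prove by induction on $d$ that $A_1\le C\L(f)$ and that $A_{r+1}\le CA_r$ for $r\ge1$.

The second inequality follows by applying the first, in lower degree, and then \eqref{bregman}, to $\p_MP$ on the array left by $M$. For the first, use \eqref{swap} with $\a=1$, and put $B:=W'-W-h-h_0$. By \eqref{harm},
$$
  \E[B\mid\pi,\iota_1]=-\frac n{n-1}\bigl(g_{11}+\E[g_{11}\mid\pi]\bigr),
$$
so that
$$
  g_{11}=-\frac{n-1}n\bigl(\E[B\mid\pi,\iota_1]-\tfrac12\E[B\mid\pi]\bigr).
$$
Now $h$ does not involve the rows $\iota_1$ and $\iota_2$, so it has the same law as $h_0$. Hence
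$$
  A_1\le Cn\,\E\f(B)\le C\L(f)+CA_2/n\le C\L(f)+CA_1/n,
$$
and the last term can be absorbed for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
The first assertion follows from Lemma~\ref{interp} with $\theta=0$, Lemma~\ref{reverse} and Lemma~\ref{rep}(b). By \eqref{swap} and \eqref{local}, we also have $\L(f)\le C\e(P)$. Jensen's inequality, applied to the terms of \eqref{Lstar} with $|M|=1$, gives $\L^*(P)\ge n\f(\s(P)/\sqrt n)$. If $\var f=1$, this is at least $C^{-1}n^{-1/2}$, so the three quantities are of the same order.

For the last assertion, Carbery and Wright (2001) showed that a Gaussian polynomial of degree at most $d$ and variance $1$ gives probability at most $C\eta^{1/d}$ to any interval of length $\eta$. Smoothing an indicator on the scale $\eta\le1$ gives the bound $C\{\L(f)\eta^{-3}+\eta^{1/d}\}$, and we optimize over $\eta$.
\end{proof}

\section{A functional limit theorem}
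Let $a_n$ be real kernels of fixed order $k\le d$, with $a_n(x,\cdot)\in U_k$ for all $x$. Nothing is assumed about sums over $x$. For $k=1$, this is the centring used by Barbour and Janson. Define
$$
  Y_n(t):=\sum_{\max x\le nt}a_n(x,\pi(x)),\qquad v_n(t):=n^{-k}\sum_{\max x\le nt}\sum_ya_n^2(x,y),\qquad 0\le t\le1 .
$$
Let $P_{n,t}$ be the harmonic polynomial of $Y_n(t)$, and put $Z_n(t):=P_{n,t}(G)$.

\begin{theorem}\label{Th2}
Suppose that $v_n\to v$ pointwise, with $v$ continuous, and that $\L(Y_n(t))\to0$ for each $t$. Then the sequences $Y_n$ and $Z_n$ are both $C$-tight in $D[0,1]$, and along any subsequence $Y_n\to_dZ$ if and only if $Z_n\to_dZ$.
\end{theorem}

\begin{proof}
Theorem~\ref{Th1}, with $\HH=\mathbb R^m$, shows that the finite dimensional distributions have the same limits. So only tightness is needed. We suppress $n$, and write $Y(I)$, $Z(I)$ and $v(I)$ for the increments of $Y_n$, $Z_n$ and $v_n$ over an interval $I$ of rows. By Lemma~\ref{rep}, a real kernel $a$ with $a(x,\cdot)\in U_k$ for all $x$ gives a statistic of level $k$, with
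\begin{equation}\label{colL2}
  \E S_a^2\le Cn^{-k}|a|^2 .
\end{equation}
Thus $\E Z(I)^4\le C\{\E Z(I)^2\}^2\le Cv(I)^2$. Since $v_n\to v$ uniformly, $Z_n$ is $C$-tight, by the maximal inequality of Billingsley (1968, Theorem~12.2).

For $Y$, let $R$ be a set of rows, and define $Y^R$ by keeping only the terms with $x\subset R$. Reveal $\pi$ on $R$ in increasing order. For $i\in R$, let $b_i$ be the conditional mean of the $i$-th jump of $Y^R$, given the past. Let $m_i$ be the number of rows of $[n]$ not yet revealed, including $i$. Then $b_i$ is obtained from the jump by replacing $\pi(i)$ with $\pi(l)$, and averaging over these $m_i$ rows $l$. This is a statistic to which \eqref{colL2} applies, and so $\E b_i^2\le Cv(\{i\})/m_i$. If $m_i\ge m$ on $I\cap R$, the sum $B_I:=\sum_{i\in I\cap R}|b_i|$ therefore satisfies
\begin{equation}\label{drift}
  \E B_I^2\le C\,|I|\,v(I)/m .
\end{equation}
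On $I$, the increments of $Y^R$ differ from those of a martingale by at most $B_I$. Let $Y^*_I$ be the largest modulus of an increment of $Y$ over an initial part of $I$.

Fix $\eta,\kappa\in(0,1)$. For the final interval $I=((1-\kappa)n,n]$, take $R$ to be a uniform set of $\lfloor n/2\rfloor$ rows. Then $m\ge n/2$, and $Y$ is a bounded multiple of the average of $Y^R$ over $R$. Doob's inequality, \eqref{colL2} and \eqref{drift} give $\E(Y^*_I)^2\le Cv(I)$, which is small when $\kappa$ is small and $n$ is large.

Divide the remaining rows into $J$ intervals of nearly equal length, and take $R=[n]$, so that $m\ge\kappa n$. Doob's inequality now gives
$$
  \pr[Y^*_I>4\eta]\le C\eta^{-2}\bigl\{\E B_I^2+\E(|Y(I)|-2\eta)_+^2\bigr\}\le C\eta^{-3}\bigl\{\E B_I^2+\E\f(Y(I))\bigr\}.
$$
By Theorem~\ref{Th1}, $\E\f(Y(I))\le\E\f(Z(I))+o(1)\le Cv(I)^{3/2}+o(1)$. Summing over the intervals, we obtain
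$$
  \sum_I\pr[Y^*_I>4\eta]\le C\eta^{-3}v_n(1)\Bigl\{\frac1{J\kappa}+\max_Iv(I)^{1/2}\Bigr\}+o(1).
$$
Letting $n\to\infty$, then $J\to\infty$ and then $\kappa\to0$ proves that $Y_n$ is $C$-tight.
\end{proof}

For $k=1$, the process $Z_n$ is Gaussian, with covariance asymptotic to that of $Y_n$. We thus recover Theorem~3.3 of Barbour and Janson (2009), with the Lindeberg condition in place of their requirement that the Lyapounov ratio be $o(\log^{-2}n)$.

\section{The fourth moment theorem}
Let $f=P(X)$ be real and of level $k$, where $1\le k\le d$, and suppose that $\E f^2=1$. The \emph{influence} of a row or column is the sum of $n^{-k}p_M^2$ over the matchings $M$ that meet it. Let $\rho^2$ be the largest influence; note that $\rho^2\ge1/(2n)$. We write $N$ for a standard normal variable and $d_W$ for the Wasserstein distance.

\begin{theorem}\label{Th3}
With $\d:=|\E f^4-3|+\rho^2$, we have
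$$
  d_W(f(\pi),N)\le C\d^{1/2}\qquad\text{and}\qquad\L(f)\le C\d^{1/2}.
$$
\end{theorem}

The proof follows the spectral approach of Ledoux (2012) and D\"obler and Peccati (2017), and compares two expansions of a mixed moment, as in D\"obler, Vidotto and Zheng (2018). The additional difficulties are that the product of two harmonic polynomials is not harmonic, and that $f$ is not an eigenfunction of $L$.

\begin{proof}
We may assume that $\d\le1$. For $F$ of degree at most $2k$, write $F=\E F+F^-+F^+$, where $F^+$ is the part of level $2k$. Write $f=(n^k/k!)^{1/2}S_a$, with $a=\Pi a$, so that $|a|^2=1+O(n^{-1})$. Extend $a$ by zero to all $k$-tuples of cells, and let $\Pi$ now also annihilate entries that are not matchings.

Let $g$ be another statistic of level $k$, with kernel $a'$ normalized in the same way, and let $b$ be the symmetrization of $a\otimes a'$. A term of $fg$ in which two cells share a row or a column either vanishes or has degree less than $2k$. By Lemma~\ref{rep}(a), $(fg)^+$ therefore has normalized kernel $\binom{2k}k^{1/2}\Pi b$. In particular,
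\begin{equation}\label{top}
  \|(fg)^+\|_2\le C\|f\|_2\|g\|_2 .
\end{equation}

Now let $g(\pi):=f(\pi\omega)$ for a fixed $\omega$. We claim that
\begin{equation}\label{proj}
  |b-\Pi b|^2\le C\rho^2 .
\end{equation}
Let $b^\circ$ be the restriction of $b$ to matchings. Then $|b-b^\circ|^2\le C\rho^2$, since it is at most a multiple of the sum of the squared influences. The sum of $b$ over any one row or column index is zero, so the corresponding sum of $b^\circ$ has norm at most $C|b-b^\circ|$. Hence \eqref{proj} follows from the inequality
$$
  {\rm dist}(u,U_m)^2\le\sum_{r=1}^m|s_ru|^2,\qquad u\in V_m,
$$
in which $s_r$ denotes summation over the $r$-th coordinate. To prove this, regard $u$ as a function of the first $m$ values of a permutation. The non-negative operator $\sum_rs_r^*s_r$ has null space $U_m$, and acts as $m+t_{[n]}-t_{[m]}-t_{[n]\setminus[m]}$, where $t_A$ is the sum of all transpositions of $A$. These sums commute and have integer eigenvalues. So the non-zero eigenvalues of $\sum_rs_r^*s_r$ are at least $1$, as required.

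By \eqref{proj} and the orthogonality of $\Pi$, we may omit $\Pi$ from inner products at a cost of $O(\rho^2)$. Let $B_r$ be the square matrix obtained by contracting $a$ with $a'$ over $r$ cells. Expanding the symmetrizations gives
\begin{equation}\label{contr}
\begin{aligned}
  \|(fg)^+\|_2^2&=\sum_{r=0}^k\binom kr^2|B_r|^2+O(\rho^2),\\
  \E\{(f^2)^+(g^2)^+\}&=\sum_{r=0}^k\binom kr^2\tr B_r^2+O(\rho^2).
\end{aligned}
\end{equation}
Put $F:=f^2$. For $g=f$, the terms $r=0$ and $r=k$ show that $\|F^+\|_2^2\ge2-C\rho^2$. Since $\E f^4=1+\|F^-\|_2^2+\|F^+\|_2^2$, it follows that
\begin{equation}\label{F}
  \|F^-\|_2^2=O(\d),\qquad\|F^+\|_2^2=2+O(\d).
\end{equation}
For general $\omega$, we expand $\E f^2g^2$ in two ways, and use \eqref{F} for both $f$ and $g$:
$$
  (\E fg)^2+\|(fg)^-\|_2^2+\|(fg)^+\|_2^2=1+\E\{(f^2)^+(g^2)^+\}+O(\d).
$$
In \eqref{contr}, we have $\tr B_r^2\le|B_r|^2$ for all $r$, and $\tr B_0^2-|B_0|^2=(\E fg)^2-1+O(n^{-1})$. Hence
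\begin{equation}\label{low}
  \|(fg)^-\|_2^2\le C\d .
\end{equation}

Let $R:=Lf+kf$. It has level $k$, and $\|R\|_2\le C/n$ by Lemma~\ref{rep}(c). Lemma~\ref{BM} and \eqref{low} give $\|(fR)^-\|_2\le C\d^{1/2}$. With \eqref{top} and \eqref{F}, this yields
$$
  \E f^3R=\E fR+\E F^-(fR)^-+\E F^+(fR)^+=O(\d).
$$
Thus $\E f^3Lf=-3k+O(\d)$, whereas \eqref{F} and Lemma~\ref{rep}(c) give $\E FLF=-4k+O(\d)$. Put $\D:=f(\pi\tau)-f(\pi)$. By exchangeability,
$$
  n\,\E\D^4=-16\,\E f^3Lf+12\,\E FLF=O(\d).
$$
Since $n\,\E\D^2\le C$, we deduce that $\L(f)\le n\,\E|\D|^3\le C\d^{1/2}$.

Finally, let
$$
  \Gamma:=\tfrac n4\E_\tau\D^2=\tfrac12LF+kF-fR .
$$
The operator $\frac12L+k$ is $O(n^{-1})$ on level $2k$, and so $\E|\Gamma-k|\le C\d^{1/2}$, by \eqref{F}. If $|\psi'|,|\psi''|\le2$, exchangeability gives
$$
  -\E\{\psi(f)Lf\}=\tfrac n4\E\bigl\{\D\,(\psi(f+\D)-\psi(f))\bigr\}=\E\{\Gamma\psi'(f)\}+O(n\,\E|\D|^3).
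$$
Hence $|\E\{f\psi(f)-\psi'(f)\}|\le C\d^{1/2}$, and Stein's method gives the bound on $d_W$.
\end{proof}

Write $a\otimes_ra$ for the contraction of $a$ with itself over $r$ of its $k$ arguments. We use two facts about a Gaussian polynomial $P(G)$ with normalized kernel $a$ (Nourdin and Peccati 2012, Chapters 5 and~6). It converges in distribution to $N$ if and only if $|a\otimes_ra|\to0$ for $0<r<k$; and, if $|a|=1$, then $d_3(P(G),N)\le C\max_{0<r<k}|a\otimes_ra|$. The first fact, with Theorems \ref{Th1} and~\ref{Th3}, gives necessary and sufficient conditions for normality.

\begin{corollary}
Let $f_n$ be real statistics of level $k$ and variance $1$, with normalized kernels $a_n$. Suppose that their largest influences tend to zero, and that $f_n^4$ is uniformly integrable. Then the following are equivalent: {\rm(i)} $f_n\to_dN$; {\rm(ii)} $\E f_n^4\to3$; {\rm(iii)} $\L(f_n)\to0$ and $|a_n\otimes_ra_n|\to0$ for $0<r<k$.
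\end{corollary}

\section{Matrix correlations and Steiner systems}\label{appl}
Let $a,b\in U_k$ be symmetric, with $|a|=|b|=1$, and consider
\begin{equation}\label{prod}
  f:=(n^k/k!)^{1/2}\sum_xa(x)\,b(\pi(x)).
\end{equation}
This has level $k$ and variance $1+O(n^{-1})$. Its kernel belongs to the single component $\lambda=(k)$ in the proof of Lemma~\ref{rep}, so the variance depends only on $n$ and $k$. For an $r$-tuple $x$, let $|a_x|$ be the norm of $a$ with its first $r$ arguments fixed at $x$, and put $\nu_r(a):=\sum_x|a_x|^3$. Then $\nu_r(a)$ is non-increasing in $r$, and $\nu_1(a)\ge n^{-1/2}$. If $M$ has rows $x$ and columns $y$, then $\|\p_MP\|^2\le Cn^r|a_x|^2|b_y|^2$. Theorem~\ref{Th1} thus gives
\begin{equation}\label{prodbound}
  d_3(f,P(G))\le C\sum_{r=1}^kn^{r/2}\nu_r(a)\nu_r(b).
\end{equation}

For $k=2$, the statistic \eqref{prod} is the completely degenerate matrix correlation, and $P(G)$ is a multiple of $\tr(aGbG^T)$. Diagonalizing $a$ and $b$, which have trace zero, we obtain the following.

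\begin{corollary}
Let $a$ and $b$ be symmetric matrices with zero diagonals, zero row sums and $|a|=|b|=1$, having eigenvalues $(\a_l)$ and $(\b_m)$. Let the $N_{lm}$ be independent standard normal variables. Then
\begin{multline*}
  d_3\Bigl(n\sum_{i\ne i'}a(i,i')\,b(\pi(i),\pi(i')),\ \sum_{l,m}\a_l\b_m(N_{lm}^2-1)\Bigr)\\
  \le C\bigl\{n^{1/2}\nu_1(a)\nu_1(b)+n\,\nu_2(a)\nu_2(b)\bigr\}.
\end{multline*}
\end{corollary}

No condition on the spectra is needed. If the entries of both matrices are $O(n^{-1})$, the error is $O(n^{-1/2})$.

A \emph{Steiner system} $S(k-1,k,n)$ is a family ${\mathcal B}$ of $k$-subsets of $[n]$, called blocks, such that each $(k-1)$-subset lies in exactly one block. For $k=2$ it is a perfect matching, and a normal approximation for its total weight was given by Goldstein and Rinott (2003). Loh (1996) has a related theorem for randomized orthogonal arrays. For $k\ge3$, the uniform distribution on Steiner systems is hard to analyse directly, but we need only its invariance under relabelling.

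\begin{corollary}
Let ${\mathcal B}$ be a random Steiner system $S(k-1,k,n)$, with $2\le k\le d$, whose law is invariant under permutations of $[n]$. Let $w$ be a real function on $k$-subsets whose projection onto $U_k$ is non-zero, and let $a$ be this projection, scaled so that $|a|=1$. Then $T:=\sum_{B\in{\mathcal B}}w(B)$ satisfies
$$
  d_3\Bigl(\frac{T-\E T}{\sqrt{\var T}},\,N\Bigr)\le C\{\nu_1(a)+n^{1/2}\nu_k(a)\}.
$$
In particular, if $\max_x|a(x)|\le Kn^{-k/2}$, the error is at most $CKn^{-1/2}$.
\end{corollary}

\begin{proof}
It is enough to relabel a fixed system by $\pi^{-1}$, provided that the mean and variance of $T$ do not depend on the system. The defining property says that ${\bf 1}_{\mathcal B}-(n-k+1)^{-1}\in U_k$. Let $b$ be this function, scaled to have norm $1$. By Lemma~\ref{rep}(a), $T$ is an affine function of the statistic \eqref{prod}, with coefficients that are the same for every system. The proviso therefore holds.

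For $r<k$, the norm $|b_y|$ is the same for all $r$-tuples $y$ of distinct elements, so $\nu_r(b)\le Cn^{-r/2}$. Also $\nu_k(b)\le\max_y|b(y)|\le Cn^{-(k-1)/2}$. Hence the right hand side of \eqref{prodbound} is at most $C\{\nu_1(a)+n^{1/2}\nu_k(a)\}$.

It remains to compare $P(G)$ with $N$. For $0<r<k$, view $b$ as a matrix indexed by $r$-tuples and $(k-r)$-tuples. Before scaling, its absolute row and column sums are $O(n^{k-r-1})$ and $O(n^{r-1})$, and its squared $\ell^2$ norm is of order $n^{k-1}$. After scaling, its operator norm is thus $O(n^{-1/2})$. The $r$-th contraction of the kernel of \eqref{prod} therefore has norm $|a\otimes_ra|\,|b\otimes_rb|=O(n^{-1/2})$. So $d_3(P(G),N)\le Cn^{-1/2}\le C\nu_1(a)$, and the corollary follows.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BC} A. D. Barbour and L. H. Y. Chen (2005). The permutation distribution of matrix correlation statistics. In \emph{Stein's Method and Applications}, 223--245. Singapore University Press.
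\bibitem{BE} A. D. Barbour and G. K. Eagleson (1986). Random association of symmetric arrays. \emph{Stoch. Anal. Appl.} {\bf 4}.
\bibitem{BJ} A. D. Barbour and S. Janson (2009). A functional combinatorial central limit theorem. \emph{Electron. J. Probab.} {\bf 14}; arXiv:0907.0347.
\bibitem{Bi} P. Billingsley (1968). \emph{Convergence of Probability Measures}. Wiley.
\bibitem{Bo} E. Bolthausen (1984). An estimate of the remainder in a combinatorial central limit theorem. \emph{Z. Wahrsch. Verw. Gebiete} {\bf 66}.
\bibitem{BKLM} M. Braverman, S. Khot, N. Lifshitz and D. Minzer (2021). An invariance principle for the multi-slice, with applications. \emph{Proc. 62nd FOCS}.
\bibitem{CW} A. Carbery and J. Wright (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. \emph{Math. Res. Lett.} {\bf 8}.
\bibitem{Da} H. E. Daniels (1944). The relation between measures of correlation in the universe of sample permutations. \emph{Biometrika} {\bf 33}.
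\bibitem{dJ} P. de Jong (1990). A central limit theorem for generalized multilinear forms. \emph{J. Multivariate Anal.} {\bf 34}.
\bibitem{Di} P. Diaconis (1988). \emph{Group Representations in Probability and Statistics}. IMS.
\bibitem{DKP} C. D\"obler, M. Kasprzak and G. Peccati (2022). The multivariate functional de Jong CLT. \emph{Probab. Theory Related Fields} {\bf 184}.
\bibitem{DP} C. D\"obler and G. Peccati (2017). Quantitative de Jong theorems in any dimension. \emph{Electron. J. Probab.} {\bf 22}.
\bibitem{DVZ} C. D\"obler, A. Vidotto and G. Zheng (2018). Fourth moment theorems on the Poisson space in any dimension. \emph{Electron. J. Probab.} {\bf 23}.
\bibitem{EI} A. Eskenazis and P. Ivanisvili (2020). Polynomial inequalities on the Hamming cube. \emph{Probab. Theory Related Fields} {\bf 178}.
\bibitem{FKLM} Y. Filmus, G. Kindler, N. Lifshitz and D. Minzer (2024). Hypercontractivity on the symmetric group. \emph{Forum Math. Sigma} {\bf 12}.
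\bibitem{FKMW} Y. Filmus, G. Kindler, E. Mossel and K. Wimmer (2018). Invariance principle on the slice. \emph{ACM Trans. Comput. Theory} {\bf 10}.
\bibitem{FM} Y. Filmus and E. Mossel (2019). Harmonicity and invariance on slices of the Boolean cube. \emph{Probab. Theory Related Fields} {\bf 175}.
\bibitem{GR} L. Goldstein and Y. Rinott (2003). A permutation test for matching and its asymptotic distribution. \emph{Metron} {\bf 61}.
\bibitem{Ho} W. Hoeffding (1951). A combinatorial central limit theorem. \emph{Ann. Math. Statist.} {\bf 22}.
\bibitem{Ja} S. Janson (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.
\bibitem{KLLM} P. Keevash, N. Lifshitz, E. Long and D. Minzer (2024). Hypercontractivity for global functions and sharp thresholds. \emph{J. Amer. Math. Soc.} {\bf 37}.
\bibitem{Le} M. Ledoux (2012). Chaos of a Markov operator and the fourth moment condition. \emph{Ann. Probab.} {\bf 40}.
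\bibitem{Lo} W.-L. Loh (1996). A combinatorial central limit theorem for randomized orthogonal array sampling designs. \emph{Ann. Statist.} {\bf 24}.
\bibitem{Ma} N. Mantel (1967). The detection of disease clustering and a generalized regression approach. \emph{Cancer Res.} {\bf 27}.
\bibitem{MOO} E. Mossel, R. O'Donnell and K. Oleszkiewicz (2010). Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} {\bf 171}.
\bibitem{Mo} M. Motoo (1957). On the Hoeffding's combinatorial central limit theorem. \emph{Ann. Inst. Statist. Math.} {\bf 8}.
\bibitem{NP} I. Nourdin and G. Peccati (2012). \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press.
\bibitem{NPR} I. Nourdin, G. Peccati and G. Reinert (2010). Invariance principles for homogeneous sums: universality of Gaussian Wiener chaos. \emph{Ann. Probab.} {\bf 38}.
\bibitem{Ro} V. I. Rotar' (1979). Limit theorems for polylinear forms. \emph{J. Multivariate Anal.} {\bf 9}.
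\bibitem{ZBCL} L. Zhao, Z. Bai, C.-C. Chao and W.-Q. Liang (1997). Error bound in a central limit theorem of double-indexed permutation statistics. \emph{Ann. Statist.} {\bf 25}.
\end{thebibliography}
\end{document}
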